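\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\dqA}{\dim_{\mathrm{qA}}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dB}{\dim_{\mathrm B}}
\DeclareMathOperator{\diam}{diam}

\title{The Assouad spectrum of self-affine sets is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can approximate the Assouad dimension, the quasi-Assouad dimension or the Assouad spectrum of a self-affine set from its defining maps. Explicit formulae for these quantities are known for several families of deterministic and random carpets, and the Hausdorff and box dimensions are computable for all strongly separated systems with Zariski dense linear parts. We construct a one-parameter family of such systems in $\R^3$, with fixed matrices and constant Hausdorff and box dimension, in which no algorithm separates the rational parameters with Assouad dimension at most $1+\varepsilon$ from those with quasi-Assouad dimension at least $2-\varepsilon$. We also determine which numbers occur as a value of the Assouad spectrum, at a given rational point, of a self-affine set with rational coefficients. They are exactly the non-negative upper limits of computable sequences. The proofs encode a computation in the shape of a cylinder and then control the resulting overlaps by counting branch points in a tree.
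\end{abstract}

\section{Assouad-type dimensions}

The Assouad dimension records how large a set can look in a small ball. The Assouad spectrum of Fraser and Yu \cite{FY1} refines it by tying the resolution at which one looks to the radius of the ball. Let $F\subseteq\R^d$ be non-empty and compact, and write $N(E,r)$ for the least number of sets of diameter at most $r$ that cover $E$. The Assouad dimension is
\[
\dA F=\inf\Big\{\alpha:\ \sup_{x\in F,\ 0<r<R<1}(r/R)^{\alpha}\,N\big(B(x,R)\cap F,r\big)<\infty\Big\}.
\]
For $\theta\in(0,1)$, the Assouad spectrum $\dA^\theta F$ is defined in the same way with the restriction $r=R^{1/\theta}$. The quasi-Assouad dimension of L\"u and Xi \cite{LX} is equal to $\dqA F=\lim_{\theta\to1}\dA^\theta F$, see \cite{FHHTY}. These quantities are related to the Hausdorff and upper box dimensions by
\begin{equation}\label{general}
\dH F\le\overline{\dim}_{\mathrm B}F\le\dA^\theta F\le\dqA F\le\dA F,
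\qquad
\dA^\theta F\le\frac{\overline{\dim}_{\mathrm B}F}{1-\theta}.
\end{equation}
Further background can be found in \cite{Book}.

\section{Self-affine sets: formulae and algorithms}

A self-affine set is the attractor $F=\bigcup_{i\in\I}S_i(F)$ of a finite system of invertible affine contractions $S_i(x)=A_ix+\mathbf t_i$. The system is \emph{strongly separated} if the sets $S_i(F)$ are disjoint, and \emph{Zariski dense} if the $A_i$ generate a Zariski dense subgroup of $\mathrm{GL}_d(\R)$. We call the system, and its attractor, \emph{rational} if all the coefficients are rational.

For carpets, the Assouad-type dimensions are given by explicit formulae. Mackay \cite{Mackay} found the Assouad dimension. The spectrum was found for Bedford--McMullen carpets by Fraser and Yu \cite{FY2}, for their random analogues by Fraser and Troscheit \cite{FT}, for Gatzouras--Lalley carpets by Banaji, Fraser, Kolossv\'ary and Rutar \cite{BFKR}, and for Bedford--McMullen sponges in $\R^3$ by Huo \cite{Huo}. For more general planar sets, the Assouad dimension has been related to the size of slices in the strongly contracted directions \cite{BKR,BKY,ABK}. The natural aim of this line of work is a method for finding these dimensions for a general self-affine set.

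For the Hausdorff and box dimensions, this aim has been reached under mild hypotheses. If the system is strongly separated and Zariski dense, then both are equal to Falconer's affinity dimension \cite{Falconer}, which depends only on the matrices. This is due to B\'ar\'any, Hochman and Rapaport \cite{BHR} for $d=2$, to Rapaport \cite{Rapaport} together with Morris and Sert \cite{MS} for $d=3$, and to Li, Pan and Zhang \cite[Theorem 1.1]{LPZ} in general. Morris \cite{Morris} showed that the affinity dimension can be computed to any prescribed accuracy. We show that no such theory exists for the Assouad-type dimensions, even under the same hypotheses.

The closest earlier results concern topological properties. Dube \cite{Dube} proved that one cannot decide whether a rational planar self-affine set meets a given line segment. Jolivet and Kari \cite{JK} proved that one cannot decide whether a graph-directed self-affine set has interior. Like these authors we start from Post's rewriting systems \cite{Post}, and we use Paterson's encoding of pairs of words by $3\times3$ matrices \cite{Paterson}. Our second theorem is modelled on Hochman and Meyerovitch's description of the entropies of multidimensional shifts of finite type \cite{HM}.

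We need two notions from computability theory. For $j=0,1$, let $H_j$ be the set of $n\ge1$ such that the $n$th Turing machine, started on a blank tape, halts with output $j$. These sets are \emph{recursively inseparable}: no decidable set contains $H_0$ and is disjoint from $H_1$, see \cite{Rogers}. A real number is a \emph{$\Pi_2$ number} if it is the upper limit of a computable sequence of rationals. This class is strictly larger than the class of limits of such sequences, which in turn is strictly larger than the class of computable numbers \cite{ZW}.

\section{Results}

Our main result concerns a family in which the matrices are fixed and the translations move along a line segment.

\begin{thm}\label{gap}
For every $\varepsilon\in(0,1)$ there are finitely many contracting matrices $A_i\in\mathrm{GL}_3(\Q)$, vectors $\mathbf a_i,\mathbf b_i\in\Q^3$, and a computable sequence of rationals $\xi_n\in[0,1]$, such that the attractors $F_\xi$ of the systems $\{x\mapsto A_ix+\mathbf a_i+\xi\mathbf b_i\}$ have the following properties.
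\begin{enumerate}
\item[(1)] For every $\xi\in[0,1]$ the system is strongly separated and Zariski dense, and $\dH F_\xi=\dB F_\xi=s$, where $s\in[1-\varepsilon,1]$ does not depend on $\xi$.
\item[(2)] If $n\in H_0$, then $\dA F_{\xi_n}\le1+\varepsilon$.
\item[(3)] If $n\in H_1$, then for every $\theta\in(0,1)$
\[
\dA^\theta F_{\xi_n}\ \ge\ (1-\varepsilon)\min\Big\{\frac1{1-\theta},\,2\Big\}.
\]
\end{enumerate}
\end{thm}

In case (2) the spectrum is almost constant. In case (3), for $\theta\le1/2$, it is almost as large as \eqref{general} allows. No algorithm can tell these extremes apart.

\begin{cor}\label{noalg}
Let $\theta\in(0,1)$ and $0<c<\frac12\min\{1,\theta/(1-\theta)\}$. There is no algorithm which, given a strongly separated, Zariski dense, rational system in $\R^3$, returns a rational number within $c$ of $\dA^\theta F$. The same is true for $\dqA F$ and for $\dA F$, with any $c<1/2$.
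\end{cor}

\begin{proof}
Choose $\varepsilon>0$ and $y\in\Q$ with $1+\varepsilon+c<y<(1-\varepsilon)\min\{1/(1-\theta),2\}-c$. The set of $n$ for which the output on $F_{\xi_n}$ is less than $y$ would be decidable, would contain $H_0$ and would miss $H_1$. For the last statement take $\theta=1/2$ and use \eqref{general}.
\end{proof}

This excludes a uniform method, but it leaves open the possibility that each set has a formula of its own. Our second result excludes this for the spectrum, and identifies exactly which values occur.

\begin{thm}\label{values}
Let $\theta\in(0,1)$ be rational. A real number $\alpha\ge0$ is equal to $\dA^\theta F$ for some rational self-affine set $F$ if and only if $\alpha$ is a $\Pi_2$ number. The system can be taken strongly separated, with $\dH F=\dB F$ computable. For all sufficiently small $\alpha$ it can be taken in $\R^3$.
\end{thm}

Our methods do not decide the planar case. Nor do they produce a single rational self-affine set whose Assouad dimension, rather than its spectrum, is a non-computable number.

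\subsection{A set with non-computable spectrum}

Fix $\theta_0\in(0,1)$. The proof of Theorem \ref{values} gives an integer $M$ and an algebraic number $\zeta$ with the following property. For every small rational $\lambda>0$ and every $\Pi_2$ number $f\in[0,1]$, there is a strongly separated rational self-affine set $F\subset\R^3$ with $\dH F=\dB F=\log\zeta/\log\lambda$ and
\begin{equation}\label{formula}
\dA^\theta F=\dB F+\frac{\log2}{\log(1/\lambda)}\cdot\frac1{1+(4-f)M}\cdot\frac{\theta}{1-\theta}
\qquad(0<\theta\le\theta_0).
\end{equation}
As a function of $\theta$, this has the same form as the first branch of the spectrum of a deterministic or random Bedford--McMullen carpet \cite{FY2,FT}. Taking $f=\sum_{n\in H_1}2^{-n}$, we obtain a set whose spectrum is non-computable at every rational $\theta\le\theta_0$.

\subsection{Random examples}

Deterministic sets are a special case of the one-variable random model of \cite{FT}, in which one of finitely many systems is chosen at each level. There are also examples which are not deterministic. The construction below involves numbers $p_i\in[1,2]$ which are arbitrary apart from a spacing condition, and the proofs of parts (2) and (3) of Theorem \ref{gap} use this condition only at one level at a time. If we take several systems which differ only in the $p_i$, then (2) and (3) hold for every realisation. Hence the almost sure Assouad-type dimensions of such random sets cannot be approximated either.

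\section{Proofs}

\subsection{Queue systems}

A \emph{queue system} consists of a finite alphabet of positive integers, a non-empty initial word $c$, and finitely many \emph{rules} $(g_i,h_i)$. Each rule is a pair of non-empty words with different first letters, and $g_i$ is not a prefix of $g_j$ for $i\ne j$. Starting from the queue $c$, one repeatedly replaces a queue $g_iq$ by $qh_i$.

We supply data to the system by altering a single letter. Number the letters that are written $1,2,3,\dots$, beginning with those of $c$. For $\nu\ge1$, the \emph{$\nu$-run} is the sequence of rules $i_1,i_2,\dots$ which are applied if letter number $\nu$ is increased by one at the moment it is written. The word $g_{i_1}g_{i_2}\cdots$ is the word \emph{read} by the run. We call $\nu$ an \emph{input} if the new letter is in the alphabet and the $\nu$-run either is infinite or ends with a queue whose first letter begins none of the $g_i$.

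\begin{lma}\label{machines}
\begin{enumerate}
\item[(1)] Let $K\ge2$. There is a queue system in which some rules, called \emph{fast}, have $|g_i|=K$ and the others have $|g_i|\le2$, together with a computable sequence of inputs $\nu_n$, such that the following holds. If $n\in H_0$, then the $\nu_n$-run is finite and contains no fast rule. If $n\in H_1$, then it is infinite and the fast rules have frequency one in it.
\item[(2)] There is a queue system with all $|g_i|\le2$, in which some letters are called \emph{light}, such that the following holds. For every $\Pi_2$ number $f\in[0,1]$ there is an input whose run is infinite and reads a word in which the light letters have upper frequency $f$.
\end{enumerate}
\end{lma}

\begin{proof}
We use the standard simulation of a Turing machine by a queue automaton. In state $\mathsf q$, the automaton removes the first letter $a$ of its queue, appends a word $w$ and enters a state $\mathsf q'$. Its queue is never empty, and holds the contents of the tapes, one letter per cell, and boundedly many markers. The automaton is in turn simulated by the rules $(\mathsf qa,w\mathsf q')$ and $(a,a)$, a configuration being represented by a cyclic rotation of the state followed by the queue. To make first letters differ, we take two colours of every letter once all the rules have been specified. We allow every colouring of $g_i$, and give all of $h_i$ the colour opposite to that of the first letter of $g_i$.

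Let the automaton count $n=1,2,3,\dots$, entering a state $\mathsf{wait}$ once for each $n$. Add a state $\mathsf{go}$, from which it would instead begin a prescribed computation on the current value of $n$. Number the letters so that, in each colour, $\mathsf{go}=\mathsf{wait}+1$. Let $\nu_n$ be the number of the $n$th letter $\mathsf{wait}$ to be written. Then $\nu_n$ is computable, and the $\nu_n$-run carries out the prescribed computation on $n$.

For (1), simulate the $n$th Turing machine, and enter a state $\mathsf q_j$ if it halts with output $j\in\{0,1\}$. In all other cases run forever. No rule begins with $\mathsf q_0$. With a new letter $e$, add the rule $(\mathsf q_1,e^K)$ and the fast rule $(e^K,e^{2K})$. After $\mathsf q_1$ is reached, the number of letters $e$ doubles in each pass through the queue while the number of other letters stays fixed. This gives the claim.

For (2), regard $n$ as a program for a sequence of rationals $f_j\in[0,1]$, and choose it so that $\limsup f_j=f$. The machine prints a binary sequence $y_1y_2\cdots$ on an output tape. It prints zeros up to position $m_1$, and then
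\[
y_m=\lfloor f_jm\rfloor-\lfloor f_j(m-1)\rfloor\qquad(m_j<m\le m_{j+1}).
\]
Here $m_0=1$, and $m_{j+1}$ is the least $m\ge2^{2^{m_j}}$ for which the program finds $f_{j+1}$ within $\log m$ steps. Printing $y_m$ needs $O(\log m)$ work cells. Call a letter light if it represents an output cell containing $1$.

The proportion of ones in $y_1\cdots y_m$ has upper limit $f$, and it is $f_j+o(1)$ for $m_j^2\le m\le m_{j+1}$. When $m$ cells have been printed, the queue has length $m+O(\log m)$, so its proportion of light letters is the same up to $o(1)$. The word read splits into passes, each consisting of the current queue and at most one further letter. The lengths of the passes tend to infinity with bounded increments, so each pass is negligible compared with all the earlier ones together. Hence the upper frequency is at most $f$.

No queue is repeated during the computation, so at most $\exp(O(m_j^2))=o(m_{j+1})$ letters are read before $m_j^2$ cells have been printed. At least a constant multiple of $m_{j+1}$ letters are read before $m_{j+1}$ cells have been printed. The frequency at that time is therefore $f_j+o(1)$, and the upper frequency is $f$.
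\end{proof}

\subsection{Construction and proof strategy}

Fix a queue system. Enlarge its alphabet by a letter $\triangleright$, a letter $\sharp$ and one or more \emph{junk letters}, and let $b$ be the largest letter. The \emph{tiles} $(g_i,h_i)$ are
\begin{itemize}
\item the rules of the system;
\item the \emph{start tile} $(\triangleright,\triangleright c)$;
\item some \emph{junk tiles} $(\flat,\sharp)$, where $\flat$ is a junk letter. The same pair may be listed several times.
\end{itemize}
Each tile is assigned an integer \emph{time} $\tau_i\ge1$. Put $L=\max|g_i|$. The index set $\I$ consists of the tiles and of $D$ further symbols $0,\dots,D-1$, which are called \emph{digits} and have time $1$. We fix a rational $\lambda>0$, put $\eta=100b\lambda$, and assume that
\begin{equation}\label{small}
D\ge2,\qquad D\eta\le\frac1{100b},\qquad\#\{\text{tiles}\}\le\frac1\eta.
\end{equation}
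In particular $\lambda\le1/(2\cdot10^4b^2)$. Choose $\eta$-separated rationals $p_i\in[1,2]$, one for each tile, and write $[a_0a_1\cdots a_r]=\sum_ja_j\lambda^j$. For a tile $i$ and a digit $d$, let
\[
A_i=\lambda^{\tau_i}\begin{pmatrix}\lambda^{|g_i|}&0&0\\ [g_i]&1&[h_i]\\0&0&\lambda^{|h_i|}\end{pmatrix},
\quad\mathbf t_i=\begin{pmatrix}0\\p_i\\0\end{pmatrix},
\qquad A_d=\lambda\,\mathrm{Id},\quad\mathbf t_d=d\eta\,\mathbf e,
\]
where $\mathbf e=(1,-\lambda\xi,-1)^{T}$ and $\xi\in[0,1]$ is the parameter. These matrices are invertible, all their minors are non-negative, and their row sums are less than $1/3$.

Call a point $w\in Q=[1,b+1]^2$ a \emph{state}, and let $\ell_w$ be the row vector $(w_1,1,w_2)$. Define $\rho_w(i)>0$ and $T_iw\in Q$ by $\ell_wA_i=\rho_w(i)\,\ell_{T_iw}$. Then $\rho_w(i)=\lambda^{\tau_i}$, digits do not change the state, and for a tile
\[
T_iw=\big([g_i]+\lambda^{|g_i|}w_1,\ [h_i]+\lambda^{|h_i|}w_2\big).
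\]

To obtain Zariski density, we allow some junk tiles to be \emph{perturbed}. This means that $A_i$ is replaced by a matrix with positive minors and row sums less than $1/3$ for which
\begin{equation}\label{perturb}
\lambda/2<\rho_w(i)<2\lambda\quad\text{and}\quad T_iw\in(\flat,\sharp)+\lambda\,(0,b+2)^2\qquad(w\in Q).
\end{equation}
Such matrices form an open set $U$. It is non-empty, because a junk tile of time $1$ satisfies \eqref{perturb} and, by Whitney's theorem \cite{Pinkus}, an invertible matrix with non-negative minors is a limit of matrices with positive minors.

The idea of the construction is as follows. The tiles of a word $u$ write two strings into the two coordinates of the state. If these tiles, read backwards, form a correct computation, then the strings agree for a long time and $A_u$ contracts the direction $\mathbf e$ very strongly. The digits which follow $u$ then give many distinct cylinders inside one small ball. This yields the lower bounds. For the upper bounds we must control all words, including those in which the contributions of several partial computations cancel. We show that every digit hidden in this way can be charged to a stretch of correct computation, and that these stretches are disjoint.

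For a word $u=u_1\cdots u_r$ over $\I$, put $S_u=S_{u_1}\circ\dots\circ S_{u_r}$ and $A_u=A_{u_1}\cdots A_{u_r}$, and define $\rho_w(u)$ and $T_uw$ by $\ell_wA_u=\rho_w(u)\ell_{T_uw}$. Let $\tau(u)$ be the total time of $u$, and let $G(u)$ be the sum of $|g_i|$ over its tiles. Let $\pi:\I^{\mathbb N}\to F$ be the coding map, and let $\alpha_1\ge\alpha_2\ge\alpha_3$ denote singular values. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the system, including $\xi$, and on fixed exponents. They never depend on words, states or scales.

We have $F\subset[-3,3]^3$. Since the matrices are non-negative,
\begin{equation}\label{norm}
\rho_w(uv)=\rho_w(u)\,\rho_{T_uw}(v),\qquad\rho_w(u)\asymp\|A_u\|.
\end{equation}
If $u$ contains no perturbed tile, then $\rho_w(u)=\lambda^{\tau(u)}$, and the upper left $2\times2$ minor of $A_u$ is $\lambda^{2\tau(u)+G(u)}$. For such words it follows that
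\begin{equation}\label{second}
\alpha_2(A_u)\gtrsim\lambda^{\tau(u)+G(u)}.
\end{equation}
Finally, fix $w^0=(\flat,\sharp)$ for some junk letter $\flat$, and put $\rho=\rho_{w^0}$ and $X=\ell_{w^0}\circ\pi$.

\subsection{Separation and covering estimates}

The first lemma holds for every $\xi\in[0,1]$. It shows in particular that the system is strongly separated.

\begin{lma}\label{sep}
Let $\omega=ui\cdots$ and $\omega'=ui'\cdots$ be infinite words with $i\ne i'$.
\begin{enumerate}
\item[(1)] If $i$ and $i'$ are not both digits, then $|\ell_w(\pi\omega-\pi\omega')|\ge\lambda\rho_w(u)$ for all $w\in Q$.
\item[(2)] In all cases, $|\pi\omega-\pi\omega'|\gtrsim\alpha_2(A_u)$.
\end{enumerate}
\end{lma}

\begin{proof}
We have $\ell_w\mathbf t_i=p_i$ for tiles, and $|\ell_w\mathbf t_d|\le D\eta(b+1)\le1/50$ for digits. Since $\rho_w(i)\le2\lambda$, it follows that $|\ell_w|\le3$ on $F$, and hence that
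\begin{equation}\label{first}
|\ell_w(x-\mathbf t_i)|\le6\lambda\qquad(x\in S_iF,\ w\in Q,\ i\in\I).
\end{equation}
As $\eta-12\lambda\ge\lambda$, part (1) follows by applying \eqref{first} with the state $T_uw$.

By (1) and \eqref{norm}, it remains to prove (2) for two digits. In that case $\pi\omega-\pi\omega'=(i-i')\eta A_uy$, where $y$ differs from $(1,0,-1)^T$ by at most $\lambda+6\lambda/\eta\le1/10$ in each coordinate. Let $\mathbf 1=(1,1,1)^T$. The coordinates of $y\wedge\mathbf 1$ are $y_1-y_2$, $y_1-y_3$ and $y_2-y_3$, and each is at least $4/5$. The matrix $\wedge^2A_u$ is non-negative, so
\[
|A_uy|\,|A_u\mathbf 1|\ge|(\wedge^2A_u)(y\wedge\mathbf 1)|\gtrsim\|\wedge^2A_u\|=\alpha_1(A_u)\alpha_2(A_u).
\]
Since $|A_u\mathbf 1|\lesssim\alpha_1(A_u)$, this proves (2).
\end{proof}

For the rest of this subsection, fix an input $\nu$ and take $\xi=\lambda^{\nu-1}$, so that
\[
\ell_w\mathbf e=w_1-w_2-\lambda^\nu.
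\]
Let $\sigma=\sigma_1\sigma_2\cdots$ be the start tile followed by the $\nu$-run. For a sequence of tiles, let $g(\cdot)$ and $h(\cdot)$ denote the concatenations of their first and second words. For $h=a_0a_1\cdots$, let $h^+$ be $h$ with $a_\nu$ increased by one, if that letter exists. By the definition of the run,
\begin{equation}\label{queue}
h(\sigma_1\cdots\sigma_p)^+=g(\sigma_1\cdots\sigma_p)\,q_p,
\end{equation}
where $q_p$ is the queue after $p-1$ rules have been applied.

Given a word $u$, list its tiles from right to left as $j_1,j_2,\dots$, ignoring digits. Let $p\ge0$ be maximal with $j_1\cdots j_p=\sigma_1\cdots\sigma_p$. These $p$ positions of $u$ form its \emph{certificate} $\mathcal C(u)$.

\begin{lma}\label{delay}
For each word $u$ there is an integer $k=k(u)\ge0$, called its \emph{delay} and depending only on its sequence of tiles, with the following properties.
\begin{enumerate}
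\item[(1)] If $\mathcal C(u)$ is empty, then $k=0$. Otherwise $k\le G(\mathcal C(u))+L-1\le L\,G(\mathcal C(u))$.
\item[(2)] Let $\omega=ud\cdots$ and $\omega'=ud'\cdots$ with distinct digits $d,d'$. If the $k+1$ symbols of $\omega$ following $u$ are all digits, then $|X(\omega)-X(\omega')|\ge\lambda^{k+1}\rho(u)$.
\end{enumerate}
\end{lma}

\begin{proof}
Stop the list $j_1,j_2,\dots$ at its first junk tile. If there is none, append the pair $w^0$ as a junk tile. Let $g$ and $h$ be the two concatenations of this list. Then
\[
w:=T_uw^0=\big([g]+\lambda^{|g|}y_1,\ [h]+\lambda^{|h|}y_2\big)\quad\text{with }y_1,y_2\in[0,b+2].
\]
We claim that $g$ and $h^+$ differ at some position, and we let $k$ be the first such position, counting from $0$. If $p=0$, then $j_1$ is not the start tile, so $k=0$. Suppose that $p\ge1$. The queue $q_p$ in \eqref{queue} begins either with $g_{\sigma_{p+1}}$, where $\sigma_{p+1}\ne j_{p+1}$, or with a letter that begins no $g_i$. In both cases neither of $q_p$ and $g_{j_{p+1}}$ is a prefix of the other. This proves the claim and part (1).

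The two letters at position $k$ differ by at least $1$ and at most $b-1$. Everything after that position contributes at most $(b+3)\lambda^{k+1}$ to $\delta:=\ell_w\mathbf e$. Therefore
\[
\lambda^k/2\le|\delta|\le b\lambda^k.
\]
Write $\pi\omega=S_ux$ and $\pi\omega'=S_ux'$. For (2) we must show that $|\ell_w(x-x')|\ge\lambda^{k+1}$. An initial string of digits $d_0d_1\cdots$ in the code of $x$ or $x'$ contributes $\eta\delta\sum d_j\lambda^j$ to the value of $\ell_w$. This has modulus at most $2D\eta b\lambda^k\le\lambda^k/50$. In particular,
\[
|\ell_wx|\le\lambda^k/50+3\lambda^{k+1}\le\lambda^k/10.
\]
If the code of $x'$ has a tile after $a\le k$ digits, then \eqref{first} gives $\ell_wx'\ge\lambda^a(1-6\lambda)-\lambda^k/50\ge\lambda^k/2$, and we are done. Otherwise both codes begin with $k+1$ digits. Since $|\sum_{j\le k}(d_j-d_j')\lambda^j|\ge1/2$, we get
\[
|\ell_w(x-x')|\ge\eta\lambda^k/4-6\lambda^{k+1}\ge\lambda^{k+1}.\qedhere
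\]
\end{proof}

A \emph{block} of a finite word is a maximal string of consecutive digits in it. The certificate and the delay of a block are those of the prefix which precedes it. If a block has delay $k$, then its last $k$ positions are called \emph{free}; if it is shorter than $k$, all its positions are free. We shall use two observations.
\begin{enumerate}
\item[(C1)] Certificates of different blocks are disjoint. Indeed, a non-empty certificate is an interval in the sequence of tiles whose right end is a start tile and which contains no other start tile. Different blocks give different right ends.
\item[(C2)] Among the blocks of $uv$ which meet $v$, at most one has a certificate which meets $u$. Indeed, any such certificate contains the last tile of $u$.
\end{enumerate}

Given $E\subseteq\I^{\mathbb N}$, say that a word \emph{branches} if it is the longest common prefix of two elements of $E$. The next lemma is the basis of both upper bounds.

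\begin{lma}\label{branch}
Suppose that $\diam X(E)<\lambda R$. Let $v$ be a prefix of an element of $E$ such that $\rho(u)\ge R$ for every proper prefix $u$ of $v$. If such a prefix $u$ branches, then only digits follow $u$ in $E$, and the position of $v$ which follows $u$ is free.
\end{lma}

\begin{proof}
The first assertion follows from Lemma \ref{sep}(1). If the position is not free, then $u$ is followed in $v$ by $k(u)+1$ digits, and so $\lambda^{k(u)}\rho(u)\ge R$. Apply Lemma \ref{delay}(2) to an element of $E$ which extends $v$ and to one which leaves $v$ just after $u$. This gives $\diam X(E)\ge\lambda R$, a contradiction.
\end{proof}

We combine this lemma with two elementary facts. First, the preimage under $\pi$ of a ball of radius $R$ is a union of $O(1)$ sets $E$ with
\begin{equation}\label{pieces}
\diam\pi(E)\le2R,\qquad\diam X(E)<\lambda R.
\end{equation}
Second, if every vertex of a finite rooted tree has at most $D$ children, and every path from the root has at most $B$ vertices with more than one child, then the tree has at most $D^B$ leaves.

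Both lower bounds come from the following estimate. Put $G_p=G(\sigma_1\cdots\sigma_p)$ and $\tau^{(p)}=\tau(\sigma_1\cdots\sigma_p)$.

\begin{lma}\label{lower}
Suppose that $\sigma$ is infinite. Let $\kappa=\limsup_pG_p/\tau^{(p)}$ and $\beta=\kappa/(1+\kappa)$. If $N(\ell_wF,\lambda^m)\gtrsim\lambda^{-tm}$ for all $w\in Q$ and $m\ge1$, then
\[
\dA^\theta F\ge t+\frac{\log D}{\log(1/\lambda)}\min\Big\{1,\frac{\beta\theta}{1-\theta}\Big\}\qquad(0<\theta<1).
\]
\end{lma}

\begin{proof}
Let $u=\sigma_p\cdots\sigma_1$, $g=g(\sigma_1\cdots\sigma_p)$ and $h=h(\sigma_1\cdots\sigma_p)$. Then
\[
A_u\mathbf e=\lambda^{\tau^{(p)}}\big(\lambda^{|g|},\ [g]-[h]-\lambda^\nu,\ -\lambda^{|h|}\big)^T,
\]
so $|A_u\mathbf e|\lesssim\lambda^{\tau^{(p)}+G_p}$ by \eqref{queue}. Put
\[
n=\max\Big\{\tau^{(p)}+G_p,\Big\lceil\frac{\theta G_p}{1-\theta}\Big\rceil\Big\},\qquad
m=\Big\lfloor\frac{(1-\theta)n}{\theta}\Big\rfloor\ge G_p,\qquad
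a=n-\tau^{(p)}-G_p.
\]
Consider the $D^{G_p}$ words $v=u\,0^a\,d_0\cdots d_{G_p-1}$, where the $d_j$ are digits. We have
\[
S_v(x)=S_u(0)+\lambda^a\eta\Big(\sum_jd_j\lambda^j\Big)A_u\mathbf e+\lambda^{a+G_p}A_ux,
\]
so the union of the sets $S_vF$ has diameter $\lesssim\lambda^n$. By Lemma \ref{sep}(2) and \eqref{second}, these sets are at distance $\gtrsim\lambda^{n+G_p}\ge\lambda^{n+m}$ from each other. Moreover, $\ell_{w^0}S_vF$ is a translate of $\lambda^n\ell_wF$ for some state $w$. Hence there is $x\in F$ with
\[
N\big(B(x,\lambda^n)\cap F,\lambda^{n/\theta}\big)\gtrsim D^{G_p}\lambda^{-tm}.
\]
Along a sequence of $p$ which realises $\kappa$, the ratio $G_p/m$ tends to $\min\{1,\beta\theta/(1-\theta)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

Fix an integer $K\ge2/\varepsilon$ and take the queue system of Lemma \ref{machines}(1), so that $L=K$. Use a single junk letter. Give time $1$ to the fast rules and the junk tiles, and time $K^2|g_i|$ to all other tiles. Put $D=\lfloor1/(100b\eta)\rfloor$, and take $D$ unperturbed junk tiles and nine perturbed ones. Since $b$ does not depend on $\lambda$, we can choose $\lambda$ so small that \eqref{small} holds and
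\[
t:=\frac{\log D}{\log(1/\lambda)}\ge1-\frac\varepsilon2.
\]
Set $\xi_n=\lambda^{\nu_n-1}$.

\subsubsection{Zariski density and the box dimension}

We choose the perturbed matrices one at a time from the rational points of $U$, which are Zariski dense in $\mathrm{GL}_3$. Let $Z$ be the identity component of the Zariski closure of the group generated by the matrices chosen so far. A matrix with positive minors has distinct positive eigenvalues \cite{Pinkus}, and matrices in $U$ have determinant less than $1$. So after the first choice, $Z$ is not central and $\det Z$ is infinite. If $Z$ is not normal in $\mathrm{GL}_3$, then some rational point of $U$ fails to normalise it, and choosing this point increases $\dim Z$. After at most nine choices $Z$ is normal, and therefore $Z=\mathrm{GL}_3$.

Together with Lemma \ref{sep}, this shows that the system is strongly separated and Zariski dense for every $\xi$. By the theorem quoted in Section 2, $\dH F_\xi=\dB F_\xi=s$, where $s$ is the affinity dimension of the matrices.

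For every state $w$ we have $\sum_i\rho_w(i)\le2\lambda\,\#\I\le1$. So the minimal words with $\rho(u)\le r$ satisfy $\sum\rho(u)\le1$, and each of them has $\rho(u)\asymp r$. On the other hand, Lemma \ref{sep}(1) applies to the $D^m$ words made of $m$ unperturbed junk tiles. We obtain
\begin{equation}\label{box}
N(F_\xi,r)\lesssim1/r,\qquad N(\ell_wF_\xi,\lambda^m)\gtrsim D^m=\lambda^{-tm}.
\end{equation}
Thus $t\le s\le1$, which proves (1).

\subsubsection{The upper bound for $n\in H_0$}

Here $\sigma$ is finite and contains no fast rule. By Lemma \ref{delay}(1), all delays are bounded, and a block with certificate $\mathcal C$ has delay at most $K\,G(\mathcal C)=\tau(\mathcal C)/K$.

Let $0<r<R<1$ and let $E$ satisfy \eqref{pieces}. It suffices to prove that
\[
N(\pi(E),r)\lesssim(R/r)^{1+1/K}.
\]
We may assume that $E$ has at least two elements. Let $u$ be the longest common prefix of all its elements. This word branches, so $\alpha_2(A_u)\lesssim R$ by Lemma \ref{sep}(2). If $\rho(u)\le R$, then $N(S_uF,r)\lesssim R/r$ by \eqref{norm} and \eqref{box}, and we are done. Otherwise put
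\[
R'=\max\{R,\ \rho(u)\,r/R\},
\]
and consider the minimal prefixes $uv$ of elements of $E$ with $\rho(uv)\le R'$.

We first count these prefixes. By (C1), the certificates lying inside $v$ are disjoint, so their total time $T$ satisfies $\lambda^T\ge\rho(uv)/\rho(u)\gtrsim r/R$. By (C2), the number of free positions of $uv$ in $v$ is at most
\[
\frac TK+O(1)\le\frac{\log(R/r)}{K\log(1/\lambda)}+O(1).
\]
Apply Lemma \ref{branch} with $R'$ in place of $R$. Since $D\le1/\lambda$, the number of prefixes $uv$ is $\lesssim(R/r)^{1/K}$.

It remains to show that $N(\pi(E)\cap S_{uv}F,r)\lesssim R/r$ for each of them. If $R'=R$, this again follows from \eqref{norm} and \eqref{box}. Otherwise $\|A_v\|\lesssim r/R$ by \eqref{norm}, and
\[
\alpha_2(A_{uv})\le\alpha_2(A_u)\|A_v\|\lesssim r.
\]
Then $S_{uv}F$ lies within distance $O(r)$ of a line. Since $\pi(E)$ has diameter at most $2R$, the required bound follows. This proves (2).

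\subsubsection{The lower bound for $n\in H_1$}

Now the fast rules have frequency one in $\sigma$, so $\kappa=K$ and $\beta=K/(K+1)\ge1-\varepsilon/2$. Lemma \ref{lower} and \eqref{box} give
\[
\dA^\theta F_{\xi_n}\ge t+t\min\Big\{1,\frac{\beta\theta}{1-\theta}\Big\}\ge t\beta\min\Big\{2,\frac1{1-\theta}\Big\}.
\]
Since $t\beta\ge1-\varepsilon$, this proves (3). \qed

\subsection{Proof of Theorem \ref{values}}

We first establish \eqref{formula}. Take the queue system of Lemma \ref{machines}(2), so that $L=2$, and let $D=2$. Choose $J\ge100$ which is at least four times the number of non-junk tiles. Take $J$ junk letters, declare them light, and use one unperturbed junk tile for each. Choose an integer $M\ge\max\{2,\theta_0/(1-\theta_0)\}$ such that there are at most $3^{3M-1}$ tiles. Define $\tau_i$ by counting $3M$ for each light letter of $g_i$ and $4M$ for each other letter.

Let $\zeta\in(0,1)$ solve $\sum_{i\in\I}\zeta^{\tau_i}=1$. Our choice of $M$ gives $\zeta\ge1/3$. None of these choices depends on $\lambda$ or $f$, and \eqref{small} holds for all $\lambda$ below some $\lambda_0>0$. Fix such a rational $\lambda$, and an input which corresponds to $f$. Then
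\[
\kappa=\frac1{(4-f)M}\ge\frac1{4M},\qquad\beta=\frac1{1+(4-f)M},\qquad G(u)\le\frac{\tau(u)}{3M}\quad\text{for all }u.
\]
Define $s$ by $\lambda^s=\zeta$, and let $\mathcal W_m$ be the set of minimal words with $\tau(u)\ge m$. Since $\sum_{u\in\mathcal W_m}\zeta^{\tau(u)}=1$, we have
\begin{equation}\label{box2}
N(F,\lambda^m)\lesssim\#\mathcal W_m\lesssim\lambda^{-sm}\le3^m.
\end{equation}

\subsubsection{The upper bound}

Fix $\kappa'>\kappa$, so that $G(\mathcal C)\le\kappa'\tau(\mathcal C)+O(1)$ for all certificates $\mathcal C$. Short certificates may have a ratio $G/\tau$ larger than $\kappa'$. We must show that nothing is gained by using many of them.

Let $E$ satisfy \eqref{pieces} with $R=\lambda^n$. Consider a word of $\mathcal W_n$ which is a prefix of an element of $E$ and has $B\ge1$ branching proper prefixes. Write it as $uv$, where $u$ is the shortest of these prefixes. Let $\mathcal C$ be the exceptional certificate in (C2), taken to be empty if there is none. Put $T=\tau(\mathcal C)$, and let $V$ and $W$ be the total times of the symbols outside $\mathcal C$ in $u$ and in $v$, respectively. Then $T+V+W=n+O(1)$.

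Since $u$ branches, Lemma \ref{sep}(2) and \eqref{second} give $\tau(u)+G(u)\ge n-O(1)$. Therefore
\begin{equation}\label{window}
W\le\tau(v)\le G(u)+O(1)\le\kappa'T+\frac V{3M}+O(1).
\end{equation}
Let $B_0$ be the number of free positions in $v$ which belong to the block of $\mathcal C$, with $B_0=0$ if $\mathcal C$ is empty. By Lemma \ref{delay}(1), $B_0\le\kappa'T+O(1)$. Every other block which meets $v$ has a certificate $\mathcal C'$ inside $v$, and its delay is at most $2G(\mathcal C')\le\tau(\mathcal C')/M$. By (C1), these certificates have total time at most $W-B_0$. Lemma \ref{branch} and \eqref{window} now give
\[
B\le B_0+\frac{W-B_0}M\le\kappa'T+\frac V{3M^2}+O(1)\le\kappa'(T+V)+O(1).
\]
We also have $B\le W$, and so $T+V\le n-B+O(1)$. It follows that $B\le\beta'n+O(1)$, where $\beta'=\kappa'/(1+\kappa')$.

Thus a ball of radius $\lambda^n$ meets $\lesssim2^{\beta'n}$ of the sets $S_yF$ with $y\in\mathcal W_n$. By \eqref{box2}, each of these is covered by $\lesssim(\lambda^n/\lambda^{n/\theta})^s$ sets of diameter $\lambda^{n/\theta}$. Letting $\kappa'\to\kappa$, we conclude that
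\begin{equation}\label{upper}
\dA^\theta F\le s+\frac{\log2}{\log(1/\lambda)}\cdot\frac{\beta\theta}{1-\theta}.
\end{equation}

\subsubsection{The lower bound}

Since $\beta\theta/(1-\theta)\le1$ for $\theta\le\theta_0$, formula \eqref{formula} follows from \eqref{box2}, \eqref{upper}, Lemma \ref{lower} and the next lemma. Its proof is a transversality argument in which the junk letters play the role of the random parameter.

\begin{lma}
For every $t<s$ we have $N(\ell_wF,\lambda^m)\gtrsim\lambda^{-tm}$ for all $w\in Q$ and $m\ge1$. Moreover, $\dH F\ge s$.
\end{lma}

\begin{proof}
Let $\mathbb P$ be the Bernoulli measure on $\I^{\mathbb N}$ with weights $\zeta^{\tau_i}$. Put $Y=S_0F-S_1F$. Given $l\ge1$, call a state $w$ \emph{bad} if $|\ell_wy|<\lambda^l$ for some $y\in Y$. Call a word $u$ \emph{bad} if $T_uQ$ contains a bad state. Fix $\varepsilon>0$. We claim that, for suitable $l$ and $l'$, a random word $u$ of length $l'$ is bad with probability less than $\varepsilon$.

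Let $g$ and $h$ be the two concatenations of all the tiles of $u$, read from right to left. Junk tiles have the least time among tiles, so a random tile is junk with probability at least $4/5$. Every other tile contributes at most two letters to $g$. Take $l$ large and then $l'$ large. By the law of large numbers, with probability greater than $1-\varepsilon/2$ the word $u$ has at least $l$ tiles and at least half of the first $l$ letters of $g$ are junk letters.

On this event, condition on everything except the identities of the junk tiles. Let $g|_l$ and $h|_l$ be the prefixes of length $l$. Then $h|_l$ is fixed, and $g|_l$ takes any given value with probability at most $J^{-l/2}\le10^{-l}$. Every state in $T_uQ$ is within $O(\lambda^l)$ of $([g|_l],[h|_l])$. By \eqref{box2}, $Y$ is covered by $O(9^l)$ sets of diameter $\lambda^l$, and every $y\in Y$ has $|y_1|\ge\eta/2$. So if $u$ is bad, then $[g|_l]$ lies in one of $O(9^l)$ fixed intervals of length $O(\lambda^l)$. Distinct words of length $l$ have values at least $\lambda^l$ apart. The conditional probability that $u$ is bad is therefore $O((9/10)^l)$, with a constant independent of $l$ and $l'$. This proves the claim.

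By the ergodic theorem, there are a constant $C$ and a set $\Sigma\subseteq\I^{\mathbb N}$ with $\mathbb P(\Sigma)>0$ such that the following holds for all $\omega\in\Sigma$ and all $m$. Among the prefixes of $\omega$ of length less than $m$, at most $\varepsilon m+C$ either are shorter than $l'$ or end in a bad word of length $l'$.

Fix $w\in Q$ and an interval $I$ of length less than $\lambda^m$, and let $E=\{\omega\in\Sigma:\ell_w\pi\omega\in I\}$. Suppose that $u$ branches for $E$ and that $\tau(u)\le m-l$. By Lemma \ref{sep}(1), the two symbols which follow $u$ are the digits $0$ and $1$, and so $T_uw$ is bad. Hence a word of $\mathcal W_m$ which is a prefix of an element of $E$ has at most $\varepsilon m+C+l$ branching proper prefixes. Each cylinder from $\mathcal W_m$ has measure at most $\lambda^{sm}$, so
\[
\mathbb P(E)\le(\#\I)^{\varepsilon m+C+l}\,\lambda^{sm}.
\]
For $\varepsilon$ small enough this is $\lesssim\lambda^{tm}$, uniformly in $w$ and $I$. The covering estimate follows, and the mass distribution principle gives $\dH F\ge\dH\ell_wF\ge t$.
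\end{proof}

\subsubsection{The attainable values}

Let $\theta$ be rational and take $\theta_0=\theta$. Formula \eqref{formula} reads $\dA^\theta F=\varphi(f)/\log(1/\lambda)$, where
\[
\varphi(f)=\log\frac1\zeta+\frac\theta{1-\theta}\cdot\frac{\log2}{1+(4-f)M}
\]
is a computable, strictly increasing function on $[0,1]$ which does not depend on $\lambda$.

The value $0$ is attained by a single point, so let $\alpha>0$ be a $\Pi_2$ number. Choose an integer $d\ge0$ with $\varphi(0)+d\log2>\alpha\log(1/\lambda_0)$. For small $\alpha$ we take $d=0$. Then choose a rational $\lambda<\lambda_0$ with
\[
\alpha\log(1/\lambda)-d\log2\in(\varphi(0),\varphi(1)),
\]
and write this number as $\varphi(f)$. Increasing continuous functions commute with upper limits, and $\varphi^{-1}$ is computable, so $f$ is a $\Pi_2$ number. Let $F$ be the corresponding set.

Let $C\subset\R^d$ be the attractor of the maps $y\mapsto\lambda y+z$ with $z\in\{0,1\}^d$. Then $F\times C$ is the attractor of the maps $S_i\times\psi$, where $\psi$ ranges over the compositions of $\tau_i$ of these similarities. This system is rational and strongly separated. The set $C$ is Ahlfors regular of dimension $d\log2/\log(1/\lambda)$, so taking the product adds this number to the Hausdorff dimension, the box dimension and the Assouad spectrum. Hence $\dA^\theta(F\times C)=\alpha$, while the Hausdorff and box dimensions are equal and computable.

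Conversely, let $F$ be any rational self-affine set, and put $n'=\lceil n/\theta\rceil$. By iterating the maps, one can compute a finite set $F_n$ of rational points within Hausdorff distance $2^{-n'}$ of $F$. Let $M_n$ be the largest number of dyadic cubes of side $2^{-n'}$ which meet $F_n$ and lie in a common dyadic cube of side $2^{-n}$. The sequence $M_n$ is computable, and $M_n\asymp\sup_{x\in F}N(B(x,2^{-n})\cap F,2^{-n/\theta})$. Therefore
\[
\dA^\theta F=\limsup_{n\to\infty}\frac{\log_2M_n}{(1/\theta-1)\,n}
\]
is a $\Pi_2$ number. \qed

\end{document}
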